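\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}

\newcommand{\so}{\scriptscriptstyle \rm I}
\newcommand{\st}{\scriptscriptstyle \rm I\hspace{-1pt}I}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bx}{\bar x}
\newcommand{\uc}{u^{\scriptscriptstyle C}}
\newcommand{\ub}{u^{\scriptscriptstyle B}}
\newcommand{\vc}{v^{\scriptscriptstyle C}}
\newcommand{\vb}{v^{\scriptscriptstyle B}}
\newcommand{\buc}{\bar{u}^{\scriptscriptstyle C}}
\newcommand{\bub}{\bar{u}^{\scriptscriptstyle B}}
\newcommand{\bvc}{\bar{v}^{\scriptscriptstyle C}}
\newcommand{\bvb}{\bar{v}^{\scriptscriptstyle B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\begin{LARGE}
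{\bf A short proof of the determinant formula\\[2mm]
for scalar products in models\\[2mm] with $\mathfrak{gl}(2|1)$ symmetry}
\end{LARGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov expressed the scalar product of two semi-on-shell Bethe vectors of a $\mathfrak{gl}(2|1)$-invariant model as a determinant. We prove their formula directly from the commutation relations and the explicit form of the Bethe vectors. We shift all the parameters of one vector by the same amount. Both sides of the formula then become rational functions of the shift that have the same residues and vanish at infinity. The proof uses no sum formula, no highest coefficient and no summation identity.
\end{abstract}

\section{Introduction}

Form factors of models solvable by the algebraic Bethe ansatz are usually computed by reduction to scalar products of Bethe vectors. For $\mathfrak{gl}(2)$-based models, Korepin \cite{Kor82} wrote the scalar product as a sum over partitions of the Bethe parameters, and Slavnov \cite{Sla89} showed that it is a determinant when one vector is on-shell. Shorter derivations of this determinant were given in \cite{Lia19,BelS19}. They rely on one of the vectors being an eigenvector of the transfer matrix. For $\mathfrak{gl}(3)$ the sum formula is due to Reshetikhin \cite{Res86}, and determinants are known in special cases \cite{BelPRS12}.

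For $\mathfrak{gl}(2|1)$, Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HutLPRS17} found a determinant under the assumption that each vector satisfies only one of the two families of Bethe equations. In general neither vector is then an eigenvector. Their proof has three stages. The multiple actions of the monodromy matrix entries are computed in \cite{HutLPRS16a}. A sum formula and its highest coefficient are deduced from them in \cite{HutLPRS16c}. The sum is then evaluated in \cite{HutLPRS17} by means of three summation lemmas and a regrouping of eight subsets of parameters. A different determinant, for twisted and ordinary on-shell vectors, was later obtained in \cite{Sla18}. We know of no other proof of the semi-on-shell formula.

The proof below replaces all three stages. It rests on one observation. Each constraint involves only differences of parameters of a single vector, so it survives a common shift of all the parameters of that vector, provided the vacuum eigenvalues are held fixed. As a function of the shift, the scalar product has poles only where two parameters of the same type collide, and the residues are smaller scalar products subject to the same constraints. The other singularities, which one would meet by moving a single parameter, never occur.

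Induction on residues with modified vacuum eigenvalues is a classical method \cite{Kor82,Sla89}. It was applied to $\mathfrak{gl}(3)$ in \cite{Res86,Whe13} and to the norms of $\mathfrak{gl}(m|n)$ Bethe vectors in \cite{HutLPRS18}, where the recursion is derived from the sum formula. We therefore claim no novelty for the residue formulas, although we prove them from scratch. Recovering a function from its poles along a complex shift that respects the constraints is also familiar from scattering amplitudes \cite{BCFW05}. Our contribution is the use of the common shift, which makes these residues sufficient for the determinant formula.

Section~\ref{S-N} fixes the model and the notation. It contains the only result that we quote, namely the two standard expressions for a Bethe vector. The determinant formula is stated in section~\ref{S-MR} and proved in section~\ref{S-CSP}.

\section{Description of the model\label{S-N}}

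\subsection{Notation}

We follow the conventions of \cite{HutLPRS17}. For a constant $c\ne0$ put
\begin{equation}
g(u,v)=\frac{c}{u-v},\quad f(u,v)=1+g(u,v),\quad h(u,v)=\frac{f(u,v)}{g(u,v)},\quad t(u,v)=\frac{g(u,v)}{h(u,v)}.
\end{equation}
A bar marks a set of variables, and $\bu_j=\bu\setminus\{u_j\}$. When a set is substituted into a function of one or two variables, the product over the set is meant. Thus $f(\bv,\bu)=\prod_{j,k}f(v_j,u_k)$. For $\#\bu=n$ we write
\begin{equation}
\Delta_n(\bu)=\prod_{j>k}g(u_j,u_k),\qquad \Delta'_n(\bu)=\prod_{j<k}g(u_j,u_k).
\end{equation}

\subsection{$\mathfrak{gl}(2|1)$-based models}

Let $[1]=[2]=0$ and $[3]=1$. The entry $T_{ij}(u)$ of the monodromy matrix has parity $[i]+[j]$. In terms of the graded commutator the $RTT$-relation has two equivalent forms:
\begin{align}
[T_{ij}(u),T_{kl}(v)\}&=(-1)^{[i]([k]+[l])+[k][l]}g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr),\label{row}\\
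[T_{ij}(u),T_{kl}(v)\}&=(-1)^{[l]([i]+[j])+[i][j]}g(u,v)\bigl(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\bigr).\label{col}
\end{align}
The pseudovacuum and its dual satisfy $\langle0|0\rangle=1$ and
\begin{equation}\label{vac}
T_{ij}(w)|0\rangle=\delta_{ij}\lambda_i(w)|0\rangle,\qquad
\langle0|T_{ji}(w)=\delta_{ij}\lambda_i(w)\langle0|,\qquad i\ge j.
\end{equation}
We call the three numbers $\lambda_i(w)$ the {\it weights} of $w$, and set $r_1=\lambda_1/\lambda_2$, $r_3=\lambda_3/\lambda_2$.

By {\it transposition} we mean the linear operation that reverses products, replaces $T_{ij}$ by $T_{ji}$, and exchanges $|0\rangle$ with $\langle0|$. It interchanges \eqref{row} and \eqref{col} and preserves \eqref{vac}. Hence every consequence of these relations can be transposed.

\subsection{Bethe vectors}

Let $\#\bu=a$ and $\#\bv=b$. The Bethe vector is given by either of the following expressions (see \cite{PakRS16}, and \cite[section~2.1]{HutLPRS16a} for this normalization):
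\begin{align}
\mathbb{B}_{a,b}(\bu;\bv)&=\sum K_n(\bv_{\so}|\bu_{\so})
\frac{f(\bu_{\so},\bu_{\st})g(\bv_{\st},\bv_{\so})}{\lambda_2(\bu_{\st})\lambda_2(\bv)f(\bv,\bu)}\;
\bT_{13}(\bv_{\so})\bT_{23}(\bv_{\st})T_{12}(\bu_{\st})|0\rangle,\label{BV1}\\
\mathbb{B}_{a,b}(\bu;\bv)&=\sum g(\bv_{\so},\bu_{\so})
\frac{f(\bu_{\so},\bu_{\st})g(\bv_{\st},\bv_{\so})h(\bu_{\so},\bu_{\so})}{\lambda_2(\bu)\lambda_2(\bv_{\st})f(\bv,\bu)}\;
\bT_{13}(\bu_{\so})T_{12}(\bu_{\st})\bT_{23}(\bv_{\st})|0\rangle.\label{BV2}
\end{align}
Both sums run over the partitions $\bu=\bu_{\so}\sqcup\bu_{\st}$, $\bv=\bv_{\so}\sqcup\bv_{\st}$ with $\#\bu_{\so}=\#\bv_{\so}=n\ge0$. The operator products
\begin{equation}\label{bT}
T_{12}(\bar w)=T_{12}(w_1)\cdots T_{12}(w_m),\qquad
\bT_{i3}(\bar w)=\frac{T_{i3}(w_1)\cdots T_{i3}(w_m)}{\prod_{j>k}h(w_j,w_k)},\quad i=1,2,
\end{equation}
are symmetric in $\bar w$ by \eqref{row}. Of the symmetric function $K_n(\bv|\bu)=\Delta'_n(\bv)\Delta_n(\bu)h(\bv,\bu)\det t(v_j,u_k)$ we need only the fact that it depends on differences of its arguments. The dual vector $\mathbb{C}_{a,b}(\bu;\bv)$ is $(-1)^{b(b-1)/2}$ times the transpose of $\mathbb{B}_{a,b}(\bu;\bv)$, as in \cite{HutLPRS16c}.

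\subsection{Scalar products of Bethe vectors\label{S-SP}}

We are interested in
\begin{equation}\label{SP}
S_{a,b}=\mathbb{C}_{a,b}(\buc;\bvc)\,\mathbb{B}_{a,b}(\bub;\bvb).
\end{equation}
This is a linear combination of averages $\langle X\rangle=\langle0|X|0\rangle$, where $X$ is a {\it monomial}, that is, a product of operators $T_{ij}$ with pairwise distinct arguments. We call a monomial {\it ordered} if it has the form $X_+X_-$, where all factors $T_{ij}$ of $X_+$ have $i\le j$ and all factors of $X_-$ have $i\ge j$.

\begin{lemma}\label{L-ord}
Every monomial $X$ is a linear combination of ordered monomials with the same set of arguments. The coefficients are polynomials in the functions $g(w,w')$ of pairs of these arguments. Hence $\langle X\rangle$ is a model-independent polynomial in the $g(w,w')$ and the weights of the arguments.
\end{lemma}

\begin{proof}
Relation \eqref{row} rewrites a product of two operators with row indices $(i,k)$ through products with row indices $(k,i)$. So we can sort the row indices in increasing order. Likewise, \eqref{col} allows us to sort the factors from the second row by decreasing column index. The resulting monomials are ordered. By \eqref{vac}, the average of an ordered monomial is obtained by replacing each $T_{ij}(w)$ with $\delta_{ij}\lambda_i(w)$.
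\end{proof}

The weights of finitely many distinct points can take any values. Indeed, for a product of $N$ Lax operators acting in Verma modules of $\mathfrak{gl}(2|1)$, the $\lambda_i$ are arbitrary monic polynomials of degree $N$. Therefore $\langle X\rangle$ and $S_{a,b}$ are well-defined rational functions of the arguments and their weights, {\it regarded as independent variables}. This is the generalized model of \cite{Kor82}, and we work in it throughout. A parameter keeps its weights when it moves, and two colliding parameters keep their separate weights.

\section{Main result\label{S-MR}}

Fix $\varkappa\ne0$. The semi-on-shell constraints are
\begin{equation}\label{constr}
r_1(\uc_j)=\varkappa\,\frac{f(\uc_j,\buc_j)}{f(\buc_j,\uc_j)}\,f(\bvc,\uc_j),\qquad
r_3(\vb_k)=f(\vb_k,\bub),
\end{equation}
for $j=1,\dots,a$ and $k=1,\dots,b$. Put $\bx=\{\ub_1,\dots,\ub_a,\vc_1,\dots,\vc_b\}$. Let $\cN$ be the square matrix of size $a+b$ whose $k$-th column is given, with $x=x_k$, by
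\begin{align}
\cN_{jk}&=\frac{(-1)^{a-1}r_1(x)}{f(\bvc,x)}\,t(\uc_j,x)h(\buc,x)+\varkappa\,t(x,\uc_j)h(x,\buc),\label{N1}\\
\cN_{a+j,k}&=\frac{g(x,\bvb)}{g(x,\bvc)}\Bigl(1-\frac{r_3(x)}{f(x,\bub)}\Bigr)
\Bigl(g(x,\vc_j)h(x,\bub)+\frac{(-1)^{a-1}r_1(x)r_3(\vc_j)h(\bub,x)}{\varkappa f(\vc_j,\buc)f(\bvb,x)h(\vc_j,x)}\Bigr).\label{N2}
\end{align}
Here $j=1,\dots,a$ in \eqref{N1} and $j=1,\dots,b$ in \eqref{N2}.

\begin{prop}[{\cite[Proposition~3.1]{HutLPRS17}}]\label{P-main}
For all $a,b\ge0$, the constraints \eqref{constr} imply $S_{a,b}=D_{a,b}$, where
\begin{equation}\label{D}
D_{a,b}=\Delta_{a+b}(\bx)\,\Delta'_a(\buc)\,\Delta'_b(\bvc)\,\det_{a+b}\cN.
\end{equation}
\end{prop}

Once \eqref{constr} is substituted, this is an identity between rational functions of the Bethe parameters and the remaining weights. It is thus enough to prove it for generic values of these variables. The formula for a particular model follows by specialization, with coinciding parameters treated as limits, as in \cite{HutLPRS17}.

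\section{Calculating the scalar product\label{S-CSP}}

\subsection{Shift of the Bethe parameters}

Let $F$ stand for either $S$ or $D$. In both cases $F_{0,0}=1$, and $F_{a,b}$ is symmetric in each of the four sets of parameters. For $D$ this holds because the prefactor in \eqref{D} compensates the signs of permutations of rows and columns. Denote by $F_{a,b}(\zeta)$ the result of the substitution
\begin{equation}\label{shift}
\bub\to\bub+\zeta,\qquad \bvb\to\bvb+\zeta,
\end{equation}
with $\buc$, $\bvc$ and all the weights fixed. This substitution preserves \eqref{constr}. Below $\bub$ and $\bvb$ denote the shifted sets.

Given a point $z$, we introduce two systems of modified weights:
\begin{equation}\label{mod}
\begin{aligned}
\lambda^{(1)}(w)&=\bigl(f(z,w)\lambda_1(w),\ f(w,z)\lambda_2(w),\ \lambda_3(w)\bigr),\\
\lambda^{(2)}(w)&=\bigl(\lambda_1(w),\ f(z,w)\lambda_2(w),\ f(z,w)\lambda_3(w)\bigr).
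\end{aligned}
\end{equation}
A superscript $(q)$ on any quantity means that it is evaluated with the weights $\lambda^{(q)}$. In particular,
\begin{equation}\label{modr}
r_1^{(1)}(w)=r_1(w)\frac{f(z,w)}{f(w,z)},\quad r_3^{(1)}(w)=\frac{r_3(w)}{f(w,z)},\quad
r_1^{(2)}(w)=\frac{r_1(w)}{f(z,w)},\quad r_3^{(2)}(w)=r_3(w).
\end{equation}
In sections~\ref{S-S} and~\ref{S-D} we check that, under \eqref{constr}, both $S$ and $D$ have the following properties.

\begin{enumerate}
\item[(i)] The poles of $F_{a,b}(\zeta)$ are simple and occur only where $\ub_k=\uc_j$ or $\vb_k=\vc_j$ for some $j,k$.

\item[(ii)] When $\ub_1$ and $\uc_1$, respectively $\vb_b$ and $\vc_b$, meet at a point $z$, we have
\begin{align}
\frac{F_{a,b}}{g(\uc_1,\ub_1)}&\to\bigl(r_1(\ub_1)-r_1(\uc_1)\bigr)\,f(\buc_1,z)f(\bub_1,z)\;F^{(1)}_{a-1,b},\label{res1}\\
\frac{F_{a,b}}{g(\vc_b,\vb_b)}&\to\bigl(r_3(\vb_b)-r_3(\vc_b)\bigr)\,g(\bvc_b,z)g(z,\bvb_b)\;F^{(2)}_{a,b-1}.\label{res2}
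\end{align}
The functions $F^{(q)}$ depend on the parameters that remain after the colliding pair is deleted.

\item[(iii)] If $a+b>0$, then $F_{a,b}(\zeta)\to0$ as $\zeta\to\infty$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P-main}]
We use induction on $a+b$, starting from $S_{0,0}=D_{0,0}$. The factors in \eqref{modr} cancel exactly the factors that the colliding pair contributes to \eqref{constr}. Hence the remaining parameters, with the modified weights, satisfy \eqref{constr} with the same $\varkappa$. By (i), (ii), symmetry and the induction hypothesis, the rational function $S_{a,b}(\zeta)-D_{a,b}(\zeta)$ has no poles. By (iii) it is zero.
\end{proof}

\subsection{Properties of the scalar product\label{S-S}}

The constraints are not needed here. We first show that, for the purpose of taking a residue, a one-particle state acts as a pseudovacuum with the weights \eqref{mod}.

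\begin{lemma}\label{L-pole}
Let $p,q\in\{1,2\}$, and let $X$ be a monomial whose arguments differ from $z$ and $z'$. Then
\begin{equation}\label{pole}
\bigl\langle T_{p+1,p}(z')\,X\,T_{q,q+1}(z)\bigr\rangle
=\delta_{pq}\,g(z',z)\lambda_2(z')\lambda_2(z)\bigl(r_{2q-1}(z)-r_{2q-1}(z')\bigr)\langle X\rangle^{(q)}+\mathrm{reg},
\end{equation}
where $\mathrm{reg}$ is regular at $z'=z$.
\end{lemma}

\begin{proof}
Write $|z\rangle=T_{q,q+1}(z)|0\rangle$ and let $i\ge j$. Using \eqref{row} for $i>q$ and \eqref{col} for $i\le q$, we find
\begin{equation}\label{act}
\bigl(T_{ij}(w)-\delta_{ij}\lambda_i(w)\bigr)|z\rangle=g(w,z)
\begin{cases}
(-1)^{[i]}\bigl(\lambda_i(w)T_{qj}(z)-\lambda_i(z)T_{qj}(w)\bigr)|0\rangle,& i=q+1,\\
\lambda_q(z)|w\rangle-\lambda_q(w)|z\rangle,& i=j=q,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
The case $(i,j)=(p+1,p)$ gives \eqref{pole} for $X=1$. In every case \eqref{act} has the form
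\begin{equation}\label{act2}
T_{ij}(w)|z\rangle=\delta_{ij}\lambda^{(q)}_i(w)|z\rangle+\alpha|w\rangle+\beta|0\rangle,
\end{equation}
where $\alpha$ and $\beta$ depend only on $w$, $z$ and their weights.

By Lemma~\ref{L-ord} we may assume that $X=X_+X_-$ is ordered. Apply the factors of $X_-$ to $|z\rangle$ one by one. The last two terms of \eqref{act2} produce averages of monomials in which $z$ is not an argument. By Lemma~\ref{L-ord} these are regular at $z'=z$. So, up to regular terms, each factor $T_{ij}(w)$ of $X_-$ can be replaced with $\delta_{ij}\lambda^{(q)}_i(w)$. The transpose of \eqref{act2} does the same for $X_+$, with $p,z'$ in place of $q,z$.

We are left with a product of scalars times the average for $X=1$. This average vanishes for $p\ne q$. For $p=q$ its pole is simple, so we may set $z'=z$ in the product of scalars, which then equals $\langle X\rangle^{(q)}$.
\end{proof}

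To apply the lemma we single out one parameter $z$ of a Bethe vector:
\begin{equation}\label{peel}
\begin{aligned}
\mathbb{B}_{a,b}(\{z,\bu\};\bv)&=\frac{f(\bu,z)}{\lambda_2(z)}\;Y_1^{(1)}\,T_{12}(z)|0\rangle+\cdots,\\
\mathbb{B}_{a,b}(\bu;\{\bv,z\})&=\frac{g(z,\bv)}{\lambda_2(z)}\;Y_2^{(2)}\,T_{23}(z)|0\rangle+\cdots.
\end{aligned}
\end{equation}
Here $Y_1$ is the operator that creates $\mathbb{B}_{a-1,b}(\bu;\bv)$ in \eqref{BV1}, and $Y_2$ is the operator that creates $\mathbb{B}_{a,b-1}(\bu;\bv)$ in \eqref{BV2}. The dots collect the terms with $z\in\bu_{\so}$ in \eqref{BV1} and with $z\in\bv_{\so}$ in \eqref{BV2}. No operator in these terms has the argument $z$. To check \eqref{peel}, note that appending $z$ to $\bu_{\st}$ in \eqref{BV1}, or to $\bv_{\st}$ in \eqref{BV2}, multiplies the coefficient respectively by
\[
\begin{aligned}
\frac{f(\bu_{\so},z)}{\lambda_2(z)f(\bv,z)}&=\frac{f(\bu,z)}{\lambda_2(z)}\cdot\frac{1}{f(\bu_{\st},z)f(\bv,z)},\\
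\frac{g(z,\bv_{\so})}{\lambda_2(z)f(z,\bu)h(z,\bv_{\st})}&=\frac{g(z,\bv)}{\lambda_2(z)}\cdot\frac{1}{f(z,\bu)f(z,\bv_{\st})},
\end{aligned}
\]
where $h(z,\bv_{\st})$ comes from \eqref{bT}. In each line the last fraction turns $\lambda_2$ into $\lambda_2^{(q)}$.

\paragraph{Properties (i) and (ii).}
The coefficients in \eqref{BV1} and \eqref{BV2} do not depend on $\zeta$. By Lemma~\ref{L-ord}, a pole of $S_{a,b}(\zeta)$ can therefore occur only where a parameter $z$ of $\mathbb{B}_{a,b}$ meets a parameter $z'$ of $\mathbb{C}_{a,b}$. Generically, different pairs meet at different values of $\zeta$. Use \eqref{peel} for $z$ and its transpose for $z'$. The dots contribute regular terms, and Lemma~\ref{L-pole} applies to the rest. If one parameter is of type $u$ and the other of type $v$, then $p\ne q$ and there is no pole. Otherwise we obtain \eqref{res1} or \eqref{res2}. In the latter case the signs in the definitions of $\mathbb{C}_{a,b}$ and $\mathbb{C}_{a,b-1}$ differ by $(-1)^{b-1}$, which changes $g(z,\bvc_b)$ into $g(\bvc_b,z)$.

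\paragraph{Property (iii).}
By Lemma~\ref{L-ord}, all averages stay bounded as $\zeta\to\infty$. In each term of \eqref{SP}, move the last operator of the dual vector to the right until it annihilates $|0\rangle$. Every commutator that arises contains a factor $g(z',z)=O(\zeta^{-1})$, with $z'$ fixed and $z$ shifted. Hence $S_{a,b}(\zeta)=O(\zeta^{-1})$.

\subsection{Properties of the determinant\label{S-D}}

Introduce
\begin{equation}
\begin{gathered}
P_j(x)=\frac1{g(x,\buc_j)},\qquad Q(x)=\frac1{g(x,\bub)},\qquad W_j(x)=\frac{g(x,\bvb)}{g(x,\bvc_j)},\\
\rho(x)=\frac{r_1(x)}{f(\bvc,x)},\qquad \gamma_j=\frac{r_3(\vc_j)}{\varkappa f(\vc_j,\buc)}.
\end{gathered}
\end{equation}
Then $Q$ vanishes on $\bub$, $\rho$ vanishes on $\bvc$, and $W_j$ vanishes on $\bvc_j$. Since $h(x,w)=1/g(x+c,w)$ and $h(w,x)=-1/g(x-c,w)$, the entries \eqref{N1} and \eqref{N2} become, for $x=x_k$,
\begin{align}
\cN_{jk}&=g(x,\uc_j)\bigl(\varkappa P_j(x+c)-\rho(x)P_j(x-c)\bigr),\label{M1}\\
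\cN_{a+j,k}&=W_j(x)\bigl(Q(x+c)-r_3(x)Q(x)\bigr)+\gamma_j\,\rho(x)W_j(x-c)Q(x-c).\label{M2}
\end{align}
In the last term we dropped the factor $1-r_3(x)/f(x,\bub)$, because it equals $1$ on $\bub$ and the term vanishes on $\bvc$. The constraints \eqref{constr} read
\begin{equation}\label{constr2}
\varkappa P_j(\uc_j+c)=\rho(\uc_j)P_j(\uc_j-c),\qquad Q(\vb_k+c)=r_3(\vb_k)Q(\vb_k).
\end{equation}

\paragraph{Property (i).}
The factors $g(\ub_k,\uc_j)$ and $W_j(\vc_j)$ give the simple poles allowed by (i). There are two other kinds of $\zeta$-dependent denominators, and we show that they give no poles.

The prefactor $\Delta_{a+b}(\bx)$ has a simple pole at $\ub_k=\vc_l$. At this point $\rho(x)=Q(x)=0$ in the columns $k$ and $a+l$. These columns therefore coincide, and the pole cancels.

The function $\rho(\ub_k)$, which enters only the column $k$, has a simple pole at $\ub_k=v+c$, where $v=\vc_l$. At this point $Q(v+c)=0$. The coefficient of $\rho(\ub_k)$ in the column $k$, and the column $a+l$, are thus respectively
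\[
\begin{pmatrix}-g(v+c,\uc_j)P_j(v)\\[1mm] \gamma_jW_j(v)Q(v)\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\varkappa\,g(v,\uc_j)P_j(v+c)\\[1mm] -r_3(v)W_j(v)Q(v)\end{pmatrix}.
\]
As $W_j(v)=0$ for $j\ne l$, the second vector is $-\varkappa f(v,\buc)$ times the first. So this pole cancels too.

\paragraph{Property (ii).}
Let $\ub_1$ and $\uc_1$ meet at $z$. Only the entry $\cN_{11}$ is singular, and \eqref{constr2} gives
\[
\frac{\cN_{11}}{g(\uc_1,\ub_1)}\to\bigl(r_1(\ub_1)-r_1(\uc_1)\bigr)\frac{P_1(z-c)}{f(\bvc,z)}.
\]
In the complementary minor, delete $z$ from $\buc$ and $\bub$ and pass to the weights $\lambda^{(1)}$. By \eqref{modr}, this leaves $W_j$ and $\gamma_j$ unchanged and divides each of
\[
P_j(x+c),\qquad \rho(x)P_j(x-c),\qquad Q(x+c),\qquad r_3(x)Q(x),\qquad \rho(x)Q(x-c)
\]
by $h(x,z)$. The minor is therefore $h(\bx_1,z)$ times the determinant in $D^{(1)}_{a-1,b}$. The ratio of the prefactors of $D_{a,b}$ and $D_{a-1,b}$ is $g(\bx_1,z)g(z,\buc_1)$. Now \eqref{res1} follows from
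\[
g(z,\buc_1)P_1(z-c)=f(\buc_1,z),\qquad g(\bx_1,z)h(\bx_1,z)=f(\bub_1,z)f(\bvc,z).
\]

Let $\vb_b$ and $\vc_b$ meet at $z$. Only the last diagonal entry is singular, and \eqref{constr2} gives
\[
\frac{\cN_{a+b,a+b}}{g(\vc_b,\vb_b)}\to\bigl(r_3(\vb_b)-r_3(\vc_b)\bigr)\frac{g(z,\bvb_b)}{g(z,\bvc_b)g(z,\bub)}.
\]
Deleting $z$ from $\bvc$ and $\bvb$ and passing to the weights $\lambda^{(2)}$ does not change $\rho$ and $r_3$, nor $W_j$ and $\gamma_j$ with $j<b$. The complementary minor is therefore the determinant in $D^{(2)}_{a,b-1}$. The ratio of the prefactors is $g(z,\bub)g(z,\bvc_b)g(\bvc_b,z)$, and \eqref{res2} follows.

\paragraph{Property (iii).}
Using $f=1+g$, we write \eqref{M1} as Baxter's difference operator applied to $P_j$:
\begin{equation}\label{Bax}
\cN_{jk}=\varkappa\bigl(f(x,\buc)P_j(x)-P_j(x+c)\bigr)+\rho(x)\bigl(f(\buc,x)P_j(x)-P_j(x-c)\bigr).
\end{equation}
The coefficients of $P_j(x)$ and $P_j(x\pm c)$ are independent of $j$ and bounded as $\zeta\to\infty$. The $P_j$ form a Lagrange basis of the polynomials of degree less than $a$, so
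\begin{equation}\label{Vdm}
\det_a P_j(w_k)=\mathrm{const}\cdot\prod_{j>k}(w_j-w_k),
\end{equation}
with a constant that depends only on $\buc$ and $c$.

Expand $\det\cN$ along the first $a$ rows, and consider an upper minor with $n$ columns from $\bvc$ and $a-n$ columns from $\bub$. By \eqref{Bax} and \eqref{Vdm} it is $O(\zeta^{n(a-n)})$. By \eqref{M2}, the complementary minor has $n$ columns from $\bub$ with entries $O(\zeta^{b-1})$, and $b-n$ columns from $\bvc$ with entries $O(\zeta^{a-b})$. The prefactor in \eqref{D} is $O(\zeta^{-ab})$. The total exponent is
\[
n(a-n)+n(b-1)+(b-n)(a-b)-ab=-(b-n)^2-n,
\]
which is negative whenever $b>0$.

If $b=0$, neither the prefactor nor the products \eqref{Vdm} depend on $\zeta$. The limit is then obtained by replacing the functions $f$ in \eqref{Bax} with $1$. The resulting difference operator annihilates constants. Since the constant $1$ is a linear combination of the $P_j$, the rows become linearly dependent and the limit is zero. This completes the verification of (i)--(iii), and with it the proof of Proposition~\ref{P-main}.

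\section*{Conclusion}

The scalar product of $\mathfrak{gl}(2|1)$ Bethe vectors is fixed by two residue formulas and by its decay when the parameters of the two vectors are moved apart. The semi-on-shell constraints are compatible with both operations, so the formula of \cite{HutLPRS17} reduces to an inspection of the matrix $\cN$. The $\mathfrak{gl}(2)$ formula of \cite{Sla89} is recovered along the way as the case $b=0$. The norms and the form factors of the operators $T_{ii}$, which are deduced from Proposition~\ref{P-main} in \cite{HutLPRS17}, can thus also be obtained without the sum formula.

\end{document}
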